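\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\cS}{{\cal S}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cT}{{\cal T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Diamond$\medskip}

\begin{document}
\title{A probabilistic proof of the log-concavity of the numbers of linear
extensions with $k$ descents, for posets of height at most $cn/\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the log-concavity form of the Neggers--Stanley conjecture for all
labeled posets with $n$ elements and height at most $cn/\log n$. For an
arbitrary height $h$, we prove the conjectured inequality at all indices
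except the first and last $O(h)$. We also show that the $r$th dilate of every
order polytope has a log-concave $h^*$-vector once $r$ exceeds an absolute
constant.
\end{abstract}

\section{Introduction}
Let $P$ be a {\em labeled poset}, that is, a partial order $\prec$ on
$\{1,2,\ldots,n\}$. A permutation $w=w_1w_2\cdots w_n$ is a {\em linear
extension} of $P$ if $a$ stands to the left of $b$ whenever $a\prec b$. Its
{\em descents} are the indices $i$ with $w_i>w_{i+1}$. Write $W(k)$ for the
number of linear extensions with $k$ descents, and put
$W_P(x)=\sum_kW(k)x^k$. For instance, if the only relations are $1\prec2$ and
$3\prec4$, then the linear extensions are 1234, 1324, 1342, 3124, 3412 and
3142, so $W_P(x)=1+4x+x^2$. The {\em height} $h$ of $P$ is the largest number
of elements in a chain.

For an antichain, the $W(k)$ are the Eulerian numbers, whose log-concavity was
treated by lattice paths in \cite{gasharov,bona}. The Neggers--Stanley
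conjecture \cite{neggers,brenti} asserted that $W_P(x)$ always has only real
roots. This is false \cite{branden,stembridge}, but its main consequence, the
log-concavity of the sequence $W(k)$, is still conjectured \cite{brenti,jal},
and even unimodality is open. Log-concavity is known for column strict Ferrers
posets \cite{brenti} and for naturally labeled posets that are series-parallel
\cite{wagner} or of width two \cite{jal}, and it is preserved by disjoint
unions \cite{liu}. Unimodality is known for naturally labeled graded posets
\cite{reiner} and for sign-graded posets \cite{signgraded}. None of these
results covers all posets of height two.

We will show that there is an absolute constant $C$ such that, for every
labeled poset,
\begin{equation}\label{goal}
W(k)^2>W(k-1)\,W(k+1)
\end{equation}
whenever $Ch\le k\le n-1-Ch$, and such that the {\em whole} sequence is
log-concave and unimodal whenever $h\le n/(C\log n)$ (Theorem~\ref{main}).
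Nothing else is assumed about the order or the labels. The conjecture remains
open for posets with longer chains. Without any condition on the height, we
will prove that $W_P(x)(1+x+\cdots+x^{r-1})^{n+1}$ is log-concave for all
$n,r\ge C$. It follows that the $r$th dilate of every order polytope has a
log-concave $h^*$-vector for $r\ge C$ (Theorem~\ref{dilate}). The
corresponding bounds for general lattice polytopes in
\cite{beck,higashitani,jochemko} grow with the dimension or the degree.

Our starting point is the log-concavity of the values of the order polynomial,
which is due to Brenti \cite{brenti}; see also \cite{ddp}, and \cite{cpp} for
a strict version proved by the FKG inequality. In probabilistic terms, it says
that the number of descents becomes log-concave after an independent random
error is added. To remove the error we use exponential tilting and Fourier
inversion, in the manner of \cite{odlyzko}. This requires a nearly exact
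variance bound and a quantitative form of Brenti's theorem. We obtain both by
cutting faces off a set of lattice points, always choosing the next faces by
their effect on the mean.

Throughout, $c$ and $C$ are positive constants that may change from line to
line. They depend only on the parameters that are fixed at the beginning of
the statement being proved.

\section{A lattice point interpretation}
If $b$ covers $a$ in $P$, let $o_{ab}=1$ if $a>b$, and $o_{ab}=0$ otherwise. A
{\em $P$-partition} is a pair $(f,m)$, where $f:P\to\{0,1,\ldots,m\}$ satisfies
$f_b-f_a\ge o_{ab}$ for all covers. Let $\Omega(m)$ be the number of such maps
$f$. We recall Stanley's bijection \cite{ordered}. Sorting the elements by
their values, and breaking ties by increasing labels, gives a linear extension
$w$. Put $\gamma_0=f_{w_1}$ and $\gamma_n=m-f_{w_n}$, and for $0<i<n$ let
$\gamma_i$ be $f_{w_{i+1}}-f_{w_i}$, decreased by 1 if $i$ is a descent. Every
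choice of $w$ and of nonnegative integers $\gamma_0,\ldots,\gamma_n$ arises
exactly once. Hence
\begin{equation}\label{omega}
\Omega(m)=\sum_{k\le m}W(k)\binom{m-k+n}{n},\qquad
\sum_{m\ge0}\Omega(m)x^m=\frac{W_P(x)}{(1-x)^{n+1}} .
\end{equation}

For $p>0$ we write $t=e^{-p}$ and $\theta=t/(1-t)$. Choose a $P$-partition
$(f,M)$ with probability proportional to $t^M$, and let $D$ be the number of
descents of $w$. Then $\Pr(D=k)$ is proportional to $W(k)t^k$, and
\begin{equation}\label{sum}
M=D+N,\qquad N=\gamma_0+\cdots+\gamma_n .
\end{equation}
The $\gamma_i$ are geometric variables with mean $\theta$ and variance
$\theta^2+\theta$, independent of each other and of $w$.

The {\em upper slack} $g_a$ of an element $a$ is the minimum of
$f_b-f_a-o_{ab}$ over the elements $b$ covering $a$, or $M-f_a$ if $a$ is
maximal. The {\em lower slack} is defined dually. Let $U_s$ be the number of
elements whose upper slack is less than $s$.

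\begin{lemma}\label{slack}
For all positive integers $s$ and all $0<\epsilon<1$, we have
\[\E\,2^{U_s}\le e^{phs},\qquad
\E\,e^{\epsilon pM}\le e^{4ph}(1-\epsilon)^{-n-1}.\]
The first bound also holds for lower slacks. Moreover, $\E M\le8h+3n/p$, and
some linear extension has fewer than $h$ descents.
\end{lemma}
\begin{proof}
We use the transfer map of \cite{polytopes}. Let $\mu(g)$ be the maximum of
$\sum_i g_{a_i}+\sum_i o_{a_ia_{i+1}}$ over the maximal chains
$a_1\prec a_2\prec\cdots$, and let $g_0=\min f$. Recovering $M-f_a$ from the
top down, we see that $(f,M)\mapsto(g_0,g)$ is a bijection onto
$\mathbb{Z}_{\ge0}^{n+1}$, and that $M=g_0+\mu(g)$. In particular, the least
value of $M$, and so of $D$, is $\mu(0)<h$.

Given $g$ and a set $S$ of elements with $g_a<s$, add $s$ to $g_a$ for all
$a\notin S$. The result determines both $g$ and $S$, and $M$ grows by at most
$hs$. This proves the first bound, and the dual argument handles lower slacks.

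Define $\mu_0$ on real vectors like $\mu$, but without the terms $o_{ab}$. On
the unit cube with least corner $(g_0,g)$, the homogeneous function
$x_0+\mu_0(x)$ differs from $M$ by at most $2h$. So $\sum t^M$ is within a
factor $e^{2ph}$ of the integral of $e^{-p(x_0+\mu_0(x))}$ over the orthant.
This integral is $p^{-n-1}$ times a number independent of $p$. Comparing $p$
with $(1-\epsilon)p$ gives the second bound. Taking $\epsilon=1/2$ and using
Jensen's inequality gives the bound on $\E M$.
\end{proof}

Our inductions need a class of sets that is closed under cutting off faces.

\begin{definition}
A {\em system} is a finite nonempty set $\cS$ consisting of all integer
solutions $f=(f_a)$ of some inequalities of the forms $f_a-f_b\le j$,
$f_a\le j$ and $f_a\ge j$. One of the coordinates is distinguished and is
denoted by $m$. A coordinate is {\em free} if it is not constant on $\cS$.
\end{definition}

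These are the finite $L^\natural$-convex sets of \cite{murota}. The
$P$-partitions with $m\le L$ form a system with at most $n+1$ free coordinates,
for all large $L$. Let $\wedge$ and $\vee$ denote coordinatewise minimum and
maximum, and let $\one$ be the all-ones vector. If $f,g\in\cS$, then
\[f\wedge g,\qquad f\vee g,\qquad f\wedge(g+\one),\qquad(f-\one)\vee g\]
all belong to $\cS$. In particular, $\cS$ has a least element $\lambda$ and a
greatest element. For a coordinate $a$ and a set $B$ of free coordinates, we
define the systems
\[\cT_a=\{f\in\cS:f_a=\lambda_a\},\qquad
\cS^B=\{f\in\cS:f_b>\lambda_b\mbox{ for all }b\in B\}.\]
We write $\cS^a$ for $\cS^{\{a\}}$.

Give the points of $\cS$ probabilities proportional to $t^m$. Let $e(\cS)$ and
$V(\cS)$ be the mean and the variance of $m$, and let $z_{\cS}(j)$ be the number
of points with $m=j$. By the FKG inequality \cite{fkg}, any two increasing
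functions on $\cS$ have nonnegative covariance. We will also use Daykin's
inequality \cite{daykin}: for finite subsets $X,Y$ of a distributive lattice,
$|X||Y|\le|X\wedge Y||X\vee Y|$. Applying such inequalities after a shift is
the method of \cite{cpp}.

\begin{lemma}\label{shift}
Let $B$ be a set of free coordinates, $z=z_{\cS}$ and $z'=z_{\cS^B}$.
\begin{enumerate}
\item[(1)] If $i\le j$, then $z'(i)z(j)\le z'(j)z(i)$ and
$z'(j+1)z(i)\le z'(i+1)z(j)$.
\item[(2)] We have $0\le e(\cS^B)-e(\cS)\le1$.
\item[(3)] If $m$ is free and $B$ contains all free coordinates, then
$z'(j+1)\le z(j)$ for all $j$, and so $\Pr(\cS^B)\le t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Daykin's inequality to the level $m=i$ of $\cS^B$ and the level $m=j$ of
$\cS$. Then apply it to the level $j+1$ of $\cS^B$ and the level $i+1$ of
$\cS+\one$. This gives (1). These two comparisons of likelihood ratios imply
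the comparisons of means in (2). In (3), the map $f\mapsto(f-\one)\vee\lambda$
is injective on $\cS^B$ and lowers $m$ by~1.
\end{proof}

The case $B=\emptyset$ shows that $z_{\cS}$, and so $\Omega$, is log-concave
with no internal zeros.

To {\em sweep} a system, we list its free coordinates as $a_1,a_2,\ldots$, put
$\cS_i=\cS^{\{a_1,\ldots,a_i\}}$, and split $\cS_{i-1}$ into $\cS_i$ and the
{\em cell} $\cC_i=\cS_{i-1}\cap\cT_{a_i}$. Coordinates whose cells are empty are
deleted from the list; this does not affect the other cells or the last
$\cS_i$. Each cell has fewer free coordinates than $\cS$. Since
$\cC_i=(\cT_{a_i})^{\{a_1,\ldots,a_{i-1}\}}$, Lemma~\ref{shift} gives
\begin{equation}\label{stable}
0\le e(\cS_i)-e(\cS)\le1,\qquad 0\le e(\cC_i)-e(\cT_{a_i})\le1 .
\end{equation}
We write $\pi_i=\Pr(\cC_i)$. Finally, the {\em drop} of a coordinate $a$ is
$\delta_a=e(\cS)-e(\cT_a)$. It is nonnegative, and it is zero if $a$ is not
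free.

\section{The variance of the number of descents}
For a density proportional to $e^{-pm}$ on a $d$-dimensional convex set, the
variance of $m$ is at most $d/p^2$, by the varentropy bound in
\cite{fradelizi}. We prove two analogues for systems.

\begin{lemma}\label{crude}
If $\cS$ has $d$ free coordinates, then $V(\cS)\le(\theta^2+\theta+1)d$.
\end{lemma}
\begin{proof}
We use induction on $|\cS|$, and we may assume that $m$ is free. Sweep in the
order of increasing drops, and put $\nu_i=e(\cS)-e(\cC_i)$. By (\ref{stable}),
$\delta_{a_i}-1\le\nu_i\le\delta_{a_i}$. Suppose that we stop after $j$ cells.
Let $R=\Pr(\cS_j)$ and $x=e(\cS_j)-e(\cS)\in[0,1]$, and let $\bar\nu$ be the
average of $\nu_1,\ldots,\nu_j$ with weights $\pi_i$. Then $(1-R)\bar\nu=Rx$,
and the variance of the means of the $j+1$ parts is
\[\sum_{i\le j}\pi_i\nu_i^2+Rx^2
=\sum_{i\le j}\pi_i(\nu_i-\bar\nu)^2+(1-R)\bar\nu(\bar\nu+x).\]
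By the law of total variance, it suffices to make this at most
$(1-R)(\theta^2+\theta+1)$. So we look for $j\ge1$ such that $\bar\nu\le\theta$
and $\nu_1,\ldots,\nu_j$ lie in an interval of length 2.

If $\delta_{a_1}\le\theta$, take $j=1$. Otherwise, let $j$ be the number of
cells with $\delta_{a_i}\le\theta+1$. These cells have $|\nu_i-\theta|\le1$, and
all later cells have $\nu_i>\theta$. For the complete sweep we have $R\le t$,
so the average over all cells is at most $\theta$. Hence $j\ge1$ and
$\bar\nu\le\theta$.
\end{proof}

To sharpen this bound, we show that drops decrease on average when a system is
split. Since they are nonnegative, this limits how often they can change.

\begin{lemma}\label{super}
Split $\cS$ into $\cT_b$ and $\cS^b$, where $b$ is free. For each coordinate
$a$, the expected drop of $a$ in the part containing a random point is at most
its drop in $\cS$.
\end{lemma}
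\begin{proof}
Let $e_1$ and $e_2$ be the means of $m$ on the subsets of $\cT_b$ and of
$\cS^b$, respectively, on which $f_a$ is minimal. We must show that
$\Pr(\cT_b)e_1+\Pr(\cS^b)e_2\ge e(\cT_a)$.

If $\cT_a\not\subseteq\cT_b$, then these two subsets partition $\cT_a$. The FKG
inequality gives $e_1\le e_2$ and $\Pr(\cT_b\mid\cT_a)\ge\Pr(\cT_b)$, which
suffices. If $\cT_a\subseteq\cT_b$, then $e_1=e(\cT_a)$. Let $\lambda'$ be the
least value of $f_a$ on $\cS^b$. In the system $\{f\in\cS:f_a\le\lambda'\}$, the
first subset is a down-set and the second is an up-set, so again $e_1\le e_2$.
\end{proof}

Say that a free coordinate $a$ is {\em $s$-blocked} at $f\in\cS$ if it is the
distinguished coordinate, or if adding $s$ to $f_a$ takes $f$ out of $\cS$.

\begin{lemma}\label{sharp}
For all $p_1\ge1$ and $\eta>0$ there is a $K$ with the following property. Let
$p\le p_1$ and $s=\lceil K/p\rceil$. If $\cS$ has $d$ free coordinates, and $U$
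is the number of $s$-blocked coordinates at a random point, then
\[V(\cS)\le(p^{-2}+2\eta)d+K\,\E U .\]
\end{lemma}
\begin{proof}
We will choose a small $\zeta>0$ depending on $p_1$ and $\eta$, and we put
$K=57e^{2p_1}/\zeta$. Let $\Xi=\sum_a(1-e^{-p\delta_a})$, so that
$0\le\Xi\le d$. We prove by induction on $|\cS|$ that
\[V(\cS)\le(p^{-2}+\eta)d+\eta\,\Xi+K\,\E U .\]
Again we may assume that $m$ is free. For a free coordinate $a$, put
\[F_a=-\log\Pr(\cS^a),\qquad x_a=e(\cS^a)-e(\cS),\qquad y_a=x_a/F_a .\]
Then $x_a=\delta_a(e^{F_a}-1)\in[0,1]$, and therefore
\begin{equation}\label{ybounds}
\delta_a\le\delta_ae^{F_a/2}\le y_a\le\delta_ae^{F_a}=\delta_a+x_a .
\end{equation}
The variance of the means of the two parts $\cT_a$ and $\cS^a$ is
$\Pr(\cT_a)\delta_a^2e^{F_a}\le\Pr(\cT_a)y_a^2$.

Consider a sweep stopped after $j\ge1$ cells. Let $\delta'_i,F'_i,x'_i,y'_i$ be
the above quantities for the coordinate $a_i$ in the system $\cS_{i-1}$. The
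variance of the means of the parts is at most $\sum_{i\le j}\pi_i(y'_i)^2$. By
Lemma~\ref{super} and Jensen's inequality, no split increases the expectation
of any term of $\Xi$. Let $G\ge0$ be the total expected decrease of $\Xi$. A
coordinate that is $s$-blocked in a part is $s$-blocked in $\cS$, and $a_1$ is
not free in $\cC_1$. So the expected decrease of $U$ is at least the
probability $\beta$ that $f\in\cC_1$ and $a_1$ is $s$-blocked at $f$ in $\cS$.
Thus it suffices to find a sweep and a $j$ for which
\begin{equation}\label{excess}
X:=\sum_{i\le j}\pi_i\bigl((y'_i)^2-p^{-2}\bigr)
\le\eta\sum_{i\le j}\pi_i+\eta G+K\beta .
\end{equation}

If some $y_a\le1/p$, take $a_1=a$ and $j=1$. So assume that $y_a>1/p$ for all
free $a$. Then $F_a<p$ and $\delta_a>1/p-1$. Call a free coordinate $a$
{\em good} if $\delta_a\le1/p+1$. Sweep the good coordinates first, beginning
with one whose $F_a$ is largest, and put $\epsilon_i=y'_i-1/p$. By
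(\ref{stable}) and the FKG inequality,
\[|\delta'_i-\delta_{a_i}|\le1,\qquad F'_i\le F_{a_i}.\]
Hence $-2\le\epsilon_i\le3$ if $a_i$ is good, and $\epsilon_i>0$ if it is not.

Over the complete sweep, $\sum x'_i\le1$ and $\sum F'_i\ge p$ by
Lemma~\ref{shift}, so $\sum F'_i\epsilon_i\le0$. Let $j\ge1$ be the first index
with $\sum_{i\le j}F'_i\epsilon_i\le0$. Then $\epsilon_j\le0$, so
$a_1,\ldots,a_j$ are all good. Also $\sum_{i<j}F'_i\le p\sum_{i<j}x'_i\le p$.
From now on all sums run over $i\le j$. We have $\sum F'_i\le2p$, and so
\[e^{-2p}F'_i\le\pi_i\le F'_i .\]
Writing $\epsilon_i^-=\max(-\epsilon_i,0)$ and using $\sum F'_i\epsilon_i\le0$
twice, we obtain
\begin{equation}\label{fourteen}
X\le\frac2p\sum(\pi_i-F'_i)\epsilon_i+\sum\pi_i\epsilon_i^2
\le7\sum F'_i|\epsilon_i|\le14\sum F'_i\epsilon_i^-\le56p .
\end{equation}

Suppose first that $F_{a_1}\ge\zeta p$. From a point of $\cC_1$ at which $a_1$
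is not $s$-blocked, we get $s$ points of the same probability by adding
$1,\ldots,s$ to this coordinate. All points obtained in this way are distinct.
So $\beta\ge\pi_1-1/s\ge e^{-2p_1}\zeta p-p/K$. Hence $K\beta\ge56p$, and
(\ref{excess}) holds.

Now suppose that $F_{a_1}<\zeta p$. Then $F'_i\le F_{a_i}<\zeta p$ and
$x_{a_i}=y_{a_i}F_{a_i}\le3p_1\zeta$ for all $i\le j$. Put
$\Delta_i=\max(\delta_{a_i}-\delta'_i,0)\le1$. By (\ref{ybounds}),
\begin{equation}\label{negative}
\epsilon_i^-\le\Delta_i+3p_1\zeta .
\end{equation}
We claim that
\begin{equation}\label{gain}
G\ge c_1p\sum\Delta_i^2,\qquad c_1=e^{-1-5p_1}/8 .
\end{equation}
Fix $i$ with $\Delta_i>0$. Let $Z$ be $p$ times the change in the drop of $a_i$
during the first $i-1$ splits. Then $\E Z\le0$, and $Z=-p\Delta_i$ on
$\cS_{i-1}$, an event of probability $R\ge e^{-2p}$. On this event use
$e^{-Z}-1\ge-Z$. Elsewhere use $e^{-Z}-1\ge-(1-\alpha)Z-\alpha^2$, which is
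valid for $0\le\alpha<1$. Taking $\alpha=R\Delta_i/4$, we get
\[\E(e^{-Z}-1)\ge\alpha Rp\Delta_i-\alpha^2(1-R)\ge pR^2\Delta_i^2/8 .\]
The expected decrease of the term of $\Xi$ belonging to $a_i$ is the left side
times $e^{-p\delta_{a_i}}\ge e^{-1-p_1}$, and later splits can only add to it.
This proves (\ref{gain}).

Since $14F'_i\Delta_i\le\eta c_1p\Delta_i^2+49(F'_i)^2/(\eta c_1p)$, the
inequalities (\ref{fourteen})--(\ref{gain}) give
\[X\le\eta G+\Bigl(\frac{49}{\eta c_1}+42p_1\Bigr)\zeta e^{2p_1}\sum\pi_i .\]
This implies (\ref{excess}) if $\zeta$ is small enough.
\end{proof}

Put
\[v(p)=p^{-2}-\theta^2-\theta=\frac{d^2}{dp^2}\log\frac{1-e^{-p}}{p}.\]
This is the variance of the density proportional to $e^{-py}$ on $[0,1]$, so it
is bounded away from 0 and $\infty$ when $p$ is bounded.

\begin{corollary}\label{variance}
For all $P$ and $p$ we have $\Var D\le n+1$. For all $p_1\ge1$ and $\eta>0$
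there is a $c>0$ such that $\Var D\le(1+\eta)v(p)n$ whenever $p\le p_1$ and
$h\le cn$.
\end{corollary}
\begin{proof}
Apply Lemmas \ref{crude} and \ref{sharp} to the $P$-partitions with $m\le L$,
let $L\to\infty$, and subtract $\Var N=(n+1)(\theta^2+\theta)$. Here
$U\le1+U_s$, so Lemma~\ref{slack} gives $\E U\le1+2h(K+p_1)$.
\end{proof}

\section{Two tests for log-concavity}
The same way of choosing a face gives a quantitative form of the
log-concavity of $z_{\cS}$.

\begin{lemma}\label{curvature}
Let $\cS$ have $d$ free coordinates, and let $z=z_{\cS}$ be positive at $j-1$,
$j$ and $j+1$. Put
\[u=\log\frac{z(j)}{z(j-1)},\qquad\kappa=\log\frac{z(j)^2}{z(j-1)z(j+1)} .\]
If $u>0$, then $\kappa\ge\min(u,1)^2/(100d)$.
\end{lemma}
\begin{proof}
Take a counterexample with $|\cS|$ minimal. Put $\bar u=\min(u,1)$ and
$\epsilon=\bar u/(100d)$, so that $0\le\kappa<\bar u\epsilon$. For
$\cT\subseteq\cS$ and $i=-1,0,1$, let $q_i(\cT)=z_{\cT}(j+i)/z(j+i)$.
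Lemma~\ref{shift}(1), applied to a system $\cT\subseteq\cS$, gives
\begin{equation}\label{three}
q_1(\cT^B)\,q_{-1}(\cT)\le e^\kappa q_0(\cT^B)\,q_0(\cT).
\end{equation}

Sweep $\cS$ completely, in any order, and let $R_i$ be the value of $q_i$ on
the last remainder. Then $R_1\le e^\kappa R_0$ by (\ref{three}), and
$R_1\le e^{\kappa-u}\le e^{-\bar u/2}$ by Lemma~\ref{shift}(3). So
\[1-R_0\le1-R_1+\kappa R_1\le(1+2\epsilon)(1-R_1).\]
Hence some cell $\cC\subseteq\cT_a$ has $q_1(\cC)>0$ and
$q_0(\cC)\le(1+2\epsilon)q_1(\cC)$, where $a$ is the coordinate that defines
$\cC$. Write $q_i=q_i(\cT_a)$. By Lemma~\ref{shift}(1),
$q_{-1}\ge q_0\ge q_1>0$. Put $\alpha=\log(q_{-1}/q_0)$ and
$\beta=\log(q_0/q_1)$. Applying (\ref{three}) to $\cT_a$ and $\cC$, we find that
$\alpha\le3\epsilon$.

The lemma holds for $\cT_a$, whose parameters are $u-\alpha$ and
$\kappa+\beta-\alpha$. Its number of free coordinates is between 1 and $d-1$.
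Therefore
\[\beta-\alpha\ge\frac{(\bar u-3\epsilon)^2}{100(d-1)}-\frac{\bar u^2}{100d}
\ge94\epsilon^2 .\]
As $\epsilon\le1/100$, it follows that
\[1-e^{-\beta}\ge\alpha+86\epsilon^2>\alpha+16\epsilon^2
\ge e^\kappa(e^\alpha-1),\]
that is, $q_0-q_1>e^\kappa(q_{-1}-q_0)$.

Now let $r_i=1-q_i=q_i(\cS^a)$. We have $r_1>0$, and $r_1\le e^\kappa r_0$ by
(\ref{three}). So
\[r_{-1}r_1-r_0^2=r_0(q_0-q_1)-r_1(q_{-1}-q_0)\ge0 .\]
Thus all three $r_i$ are positive. Passing from $\cS$ to $\cS^a$ increases
neither $\kappa$ nor $d$, and it does not decrease $u$. So $\cS^a$ is a smaller
counterexample, which is a contradiction.
\end{proof}

In the next two lemmas, $X$ is an integer valued random variable, $k$ is an
integer, $\xi(j)=\Pr(X=j)$, and
$\phi(\omega)=\E\,e^{\mathrm{i}\omega(X-k)}$. Let $\nabla\xi(j)=\xi(j)-\xi(j-1)$.
By Fourier inversion,
\begin{equation}\label{fourier}
\sup_j|\nabla^i\xi(j)|\le
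\frac1{2\pi}\int_{-\pi}^{\pi}|\omega|^i|\phi(\omega)|\,d\omega .
\end{equation}
The first test removes a small independent summand from $M$.

\begin{lemma}\label{testone}
For every $p_0>0$ there is a $c>0$ with the following property. Let $p\ge p_0$,
and suppose that $M=X+Y$, where $X$ and $Y$ are independent and $\E X=k$. Let
$\sigma>0$ satisfy $\sup|\nabla^i\xi|\le\sigma^{-i-1}$ for $0\le i\le3$. If
$\sqrt{\Var Y}\le c\,\sigma^5/n^2$, then $\xi(k)^2>\xi(k-1)\xi(k+1)$.
\end{lemma}
\begin{proof}
Let $s$ be an integer nearest to $\E Y$, let $j=k+s$, and let $\rho$ be the
distribution of $M$. By (\ref{sum}) and Corollary~\ref{variance}, $j\le Cn$ and
$\Var M\le Cn$. So $\max\rho\ge c/\sqrt n$.

Since $\rho$ is log-concave and $|j-\E M|\le1/2$, we also have
$\rho(j)\ge c\max\rho$. Indeed, suppose that the maximum is
$\rho(j+L)=q^L\rho(j)$ with $L\ge1$; the other side is symmetric. Log-concavity
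and $\E M\le j+1/2$ give
$\sum_{i=1}^L(i-\frac12)q^i\le\sum_{i\ge0}(i+\frac12)q^{-i}$, and this bounds
$q^L$ by an absolute constant.

Comparing the sums in (\ref{omega}) term by term, we get
$\Omega(j)\ge(1+n/j)\Omega(j-1)$ for $j\ge1$. So Lemma~\ref{curvature} yields
\begin{equation}\label{defect}
\rho(j)^2-\rho(j-1)\rho(j+1)\ge c\,\rho(j)^2/n\ge c/n^2 ,
\end{equation}
and this is also true if $\rho(j-1)=0$.

The left side of (\ref{defect}) equals
$\nabla\rho(j)\nabla\rho(j+1)-\rho(j)\nabla^2\rho(j+1)$. Now
$\rho(l+s)=\E\,\xi(l+s-Y)$ for all $l$, and $\E|Y-s|\le2\sqrt{\Var Y}$. Hence,
for $i\le2$,
\[|\nabla^i\rho|\le\sigma^{-i-1},\qquad
|\nabla^i\rho(l+s)-\nabla^i\xi(l)|\le2\sigma^{-i-2}\sqrt{\Var Y}.\]
So the left side of (\ref{defect}) differs from $\xi(k)^2-\xi(k-1)\xi(k+1)$ by
at most $8\sigma^{-5}\sqrt{\Var Y}$.
\end{proof}

The second test is a standard local limit argument.

\begin{lemma}\label{testtwo}
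For every $a>0$ there is a $\tau>0$ with the following property. Suppose that
$\sigma\ge1/\tau$, that $|\phi(u/\sigma)-e^{-u^2/2}|\le\tau$ for
$|u|\le1/\tau$, and that
\[|\phi(\omega)|\le(1+a\sigma^2\omega^2)^{-2}+\tau\sigma^{-3}
\qquad\mbox{for }|\omega|\le\pi .\]
Then $\xi(k)^2>\xi(k-1)\xi(k+1)$.
\end{lemma}
\begin{proof}
We have
\[2\pi\sigma^3\bigl(2\xi(k)-\xi(k-1)-\xi(k+1)\bigr)
=\int_{-\pi\sigma}^{\pi\sigma}
\sigma^2\bigl(2-2\cos(u/\sigma)\bigr)\phi(u/\sigma)\,du .\]
The integrand is bounded by $u^2(1+au^2)^{-2}+\tau u^2\sigma^{-3}$. So the
integral tends to $\int u^2e^{-u^2/2}du>0$ as $\tau\to0$, uniformly under our
hypotheses. The inequality of arithmetic and geometric means finishes the
proof.
\end{proof}

\section{The log-concavity of $W(k)$}
To apply the tests, we cut the random linear extension $w$ into independent
pieces. Fix $\ell\ge1$. The letters in positions $1,\ell+2,2\ell+3,\ldots$ are
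{\em separators}, and the set of $\ell$ letters between two consecutive
separators is a {\em block}. There are $b=\lfloor(n-1)/(\ell+1)\rfloor$ blocks.
The {\em frame} of $w$ is what remains of $w$ when the order inside each block
is forgotten. An element of a block is {\em isolated} if it is comparable to no
other element of that block.

Let $Q$ be a block with separators $a_-$ and $a_+$. Let $D_Q$ be the number of
descents in the part of $w$ from $a_-$ to $a_+$, and let $M_Q=f_{a_+}-f_{a_-}$.
Thus $M_Q-D_Q$ is a sum of $\ell+1$ of the $\gamma_i$. Given the frame, the
pairs $(D_Q,M_Q)$ are independent, and $D-\sum_QD_Q$ is constant. The
conditional probability that $M_Q=j$ is proportional to $t^j\Omega_Q(j)$. Here
$\Omega_Q(j)$ counts the integer functions $f$ on $Q$ that satisfy the
inequalities for the covers inside $Q$, together with
\begin{equation}\label{window}
[a_->a]\le f_a\le j-[a>a_+]\qquad(a\in Q),
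\end{equation}
where the brackets are 1 or 0 according as the statement inside is true or
false.

\begin{lemma}\label{blocks}
For all $0<\delta<1$ and $\Lambda\ge1$ there is a $c>0$ with the following
property. If $\ell\le\Lambda(1+p)$ and $(1+p)h\le cn$, then with probability at
least $1-3e^{-cn}$ we have $M\le(1+\delta)n/p$, and at most $\delta n$ elements
of blocks are not isolated.
\end{lemma}
\begin{proof}
The bound on $M$ follows from Lemma~\ref{slack} with $\epsilon=\delta/2$ and
Markov's inequality. Put $s=\lceil4\ell/(p\delta)\rceil$. If $M\le2n/p$, then
the blocks with $M_Q\ge s$ contain at most $\delta n/2$ elements. In any other
block, an element that is not isolated covers, or is covered by, an element of
the same block. So its upper or lower slack is less than $s$. Finally,
$ps\le C(1+p)$ and $\Pr(U_s\ge\delta n/4)\le2^{-\delta n/4}e^{phs}$, and the
same holds for lower slacks.
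\end{proof}

When $p$ is bounded, the blocks account for almost all of the variance allowed
by Corollary~\ref{variance}, and this forces $D$ to be nearly normal.

\begin{lemma}\label{bounded}
For every $p_1\ge1$ there is a $c>0$ such that (\ref{goal}) holds whenever
$p\le p_1$, $h\le cn$ and $|\E D-k|\le1$.
\end{lemma}
\begin{proof}
Note that $n\ge1/c$, so we may assume that $n$ is large. Let $Q$ be a block
that is an antichain. By (\ref{window}), its orderings are counted according to
$D_Q$ by $A(x)$ or by $xA(x)$, where
\[A(x)=(1-x)^{\ell+1}\sum_{j\ge0}j^i(j+1)^{\ell-i}x^j\]
for some $0\le i\le\ell$. This is the descent polynomial of the permutations of
$\{1,\ldots,\ell+1\}$ that begin with $i+1$, and it has only real roots
\cite{welker}. So, given the frame, $D_Q$ is a sum of independent variables
with values 0 and 1.

The function $\ell^{-1}\log(A(x)/\ell!)$ is an average of functions
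$\log(1-q+qx)$ with $0\le q\le1$. Hence it is analytic in the right half-plane,
with local bounds independent of $\ell$ and $i$. For fixed $x=e^{-p}<1$, the
series above is within a factor $x^{-1}$ of
$\sum_jj^\ell x^j\sim\ell!/p^{\ell+1}$. So the function tends to
$\log((1-e^{-p})/p)$ as $\ell\to\infty$. By Vitali's theorem its derivatives
converge as well. Therefore the conditional variance of $D_Q$ is
$(1+o(1))\ell v(p)$, uniformly in $i$ and in $0<p\le p_1$.

Let $\eta>0$ be small, and put $\sigma^2=v(p)n$. Choose $\ell$ so that these
variances are at least $(1-\eta)(\ell+1)v(p)$. Condition on the frame and on the
order inside every block that is not an antichain. Then $D$ is a constant plus
a sum of independent variables with values 0 and 1. Let $\mu$ and $S^2$ be its
conditional mean and variance. Lemma~\ref{blocks} with $\delta=\eta/(\ell+1)$
shows that $S^2\ge(1-3\eta)\sigma^2$ with probability at least $1-3e^{-cn}$. On
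the other hand, Corollary~\ref{variance} gives
$\E S^2+\Var\mu\le(1+\eta)\sigma^2$. Consequently,
\[\E|S^2-\sigma^2|+\Var\mu\le9\eta\sigma^2 .\]

The conditional characteristic function of $D-\mu$ is
$e^{-S^2\omega^2/2}+O(S^2|\omega|^3)$, and its absolute value is at most
$e^{-S^2\omega^2/5}$ for $|\omega|\le\pi$. So for $X=D$ we have
\[\phi(u/\sigma)=e^{-u^2/2}+O\bigl((\sqrt\eta+1/\sigma)(1+|u|^3)\bigr),\qquad
|\phi(\omega)|\le e^{-\sigma^2\omega^2/10}+3e^{-cn},\]
with an absolute implied constant. If $\eta$ is small and $n$ is large, then
Lemma~\ref{testtwo} applies with $a=1/20$.
\end{proof}

When $p$ is large, a much weaker estimate on the blocks is enough, because the
summand $N$ is small.

\begin{lemma}\label{large}
There are absolute constants $p_1\ge1$ and $c>0$ such that (\ref{goal}) holds
whenever $p\ge p_1$, $\E D=k$, and either $p\ge6\log n$ or $ph\le cn$.
\end{lemma}
\begin{proof}
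We apply Lemma~\ref{testone} with $p_0=1$, $X=D$ and $Y=N$. The constants below
do not depend on $p_1$, which we take to be large. We have
$\sqrt{\Var N}\le3\sqrt{nt}$. If $p\ge6\log n$, this is at most
$3t^{1/12}n^{-2}$, and the trivial choice $\sigma=1/2$ works.

So let $p<6\log n$ and $ph\le cn$. Take $\ell=\lceil100p\rceil$, so that
$b\ge n/(101p)$. Consider the event in Lemma~\ref{blocks} with
$\delta=10^{-4}$. On this event, at most $0.927b$ blocks have $M_Q\ge109$, and
at most $0.011b$ blocks have fewer than $99p$ isolated elements. Outside a set
of frames of probability $6e^{-cn}$, the event has conditional probability at
least $1/2$. Fix a frame for which this is so. The expected number of blocks
with $M_Q\le108$ and at least $99p$ isolated elements is then at least $0.03b$.
Hence at least $0.02b$ blocks have at least $99p$ isolated elements and satisfy
$\Pr(M_Q\le108)\ge0.01$.

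For such a block, choose $j\le108$ with $\Pr(M_Q=j)\ge c$. By (\ref{window}),
each isolated element has at most $j+1$ possible values, and it gains one more
when $j$ grows by 1. The number of choices for the other elements does not
decrease. So
\[\frac{\Pr(M_Q=j+1)}{\Pr(M_Q=j)}
\ge t\Bigl(1+\frac1{j+1}\Bigr)^{99p}\ge t^{1/10}.\]
Since $\Pr(M_Q\ne D_Q)\le(\ell+1)t$, the variable $D_Q$ takes each of the values
$j$ and $j+1$ with probability at least $ct^{1/10}$. Its characteristic function
is therefore at most $1-ct^{1/10}\omega^2$ in absolute value for
$|\omega|\le\pi$. Multiplying over the blocks and averaging over the frames, we
get
\[|\phi(\omega)|\le\exp(-cnt^{1/10}\omega^2/p)+6e^{-cn}.\]
By (\ref{fourier}), we may take $\sigma^2=cnt^{1/10}/p$. Then
$n^2\sigma^{-5}\sqrt{\Var N}\le Ct^{1/4}p^{5/2}$, which is as small as we need
if $p_1$ is large.
\end{proof}

The last two lemmas combine to give our main theorem.

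\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following hold for every
labeled poset with $n$ elements and height $h$.
\begin{enumerate}
\item[(1)] If $Ch\le k\le n-1-Ch$, then $W(k)^2>W(k-1)W(k+1)$.
\item[(2)] If $Ch\log n\le n$, then the sequence $W(0),\ldots,W(n-1)$ is
log-concave and has no internal zeros. In particular, it is unimodal.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume $n\ge2$. For (2), it suffices to prove (\ref{goal}) for all $k$
strictly between the least and the greatest number of descents, since
(\ref{goal}) also implies $W(k)>0$. Replacing each label $a$ by $n+1-a$ replaces
$W(k)$ by $W(n-1-k)$. So in both parts we may assume that $k$ is at most the
average number of descents. In both parts $k$ exceeds the least number of
descents; for (1) this follows from Lemma~\ref{slack}.

As $p$ goes from 0 to $\infty$, the mean $\E D$ moves continuously from the
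average to the least number of descents. Choose $p>0$ with $\E D=k$. If $k$
equals the average, choose instead a small $p\le1$ with $|\E D-k|\le1$.

Let $p_1$ be as in Lemma~\ref{large}. In both parts $h\le2n/C$, so
Lemma~\ref{bounded} settles the case $p\le p_1$. Let $p>p_1$. In part (1), we
have $Ch\le k\le\E M\le8h+3n/p$, so $ph\le3n/(C-8)$. In part (2), either
$p\ge6\log n$ or $ph\le6n/C$. In each case Lemma~\ref{large} applies if $C$ is
large enough.
\end{proof}

If we keep a part of the summand $N$, the same two tests work for posets of
every height. Recall that when $a\prec b$ implies $a<b$, the function $\Omega$
is the Ehrhart polynomial of the order polytope of $P$ \cite{polytopes}. The
{\em $h^*$-vector} of the $r$th dilate of this polytope is the coefficient
sequence of $(1-x)^{n+1}\sum_m\Omega(rm)x^m$.

\begin{theorem}\label{dilate}
There is an absolute constant $C$ such that the polynomial
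\[H(x)=W_P(x)(1+x+\cdots+x^{r-1})^{n+1}\]
has log-concave coefficients with no internal zeros for every labeled poset
with $n\ge C$ elements and every $r\ge C$. The $h^*$-vector of the $r$th dilate
of every order polytope is log-concave for $r\ge C$.
\end{theorem}
\begin{proof}
Write $\gamma_i=\alpha_i+r\beta_i$ with $0\le\alpha_i<r$. All these variables
are independent. Put $X=D+\sum\alpha_i$ and $Y=r\sum\beta_i$. Then $M=X+Y$, and
$\xi(k)$ is proportional to $t^k$ times the coefficient of $x^k$ in $H$.
Complementing the labels reverses $H$. So, as in the last proof, it suffices to
show that $\xi(k)^2>\xi(k-1)\xi(k+1)$ when $\E X=k$, and when $p$ is small and
$|\E X-k|\le1$. Let $p_0$ be a small absolute constant, and let $r\ge1/p_0$.

Suppose that $p\le p_0$, and put $L=\min(r,1/p)\ge1/p_0$. The probabilities
$\Pr(\alpha_i=j)$ decrease in $j$ and are of order $1/L$ for $0\le j<L$.
Moreover, $\Var\alpha_i$ is of order $L^2$, and $\E\alpha_i^3\le CL^3$. The
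absolute value of the characteristic function of $\alpha_i$ is at most
$1-c\min(1,L^2\omega^2)$ on $[-\pi,\pi]$, since the distribution has a uniform
component on $[0,L)$ of weight $c$. It is also at most $C/(L|\omega|)$, by
partial summation. So it is at most $(1+cL^2\omega^2)^{-1/2}$.

With $\sigma^2=(n+1)\Var\alpha_0$, this gives
$|\phi(\omega)|\le(1+a\sigma^2\omega^2)^{-2}$ for an absolute $a>0$. By
Corollary~\ref{variance}, $\Var D\le Cp_0^2\sigma^2$. Taylor expansion of the
characteristic functions now shows that
\[\phi(u/\sigma)=e^{-u^2/2}+O\bigl((p_0+n^{-1/2})(1+|u|^3)\bigr).\]
So Lemma~\ref{testtwo} applies if $p_0$ is small and $n$ is large. This fixes
$p_0$.

Suppose next that $p\ge p_0$. Each $\alpha_i$ takes each of the values 0 and 1
with probability at least $ct$, so $|\phi(\omega)|\le\exp(-cnt\omega^2)$. By
(\ref{fourier}), we may take $\sigma^2=cnt$ in Lemma~\ref{testone}. Since
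$\Var Y\le Cnr^2t^r$, we have
$n^2\sigma^{-5}\sqrt{\Var Y}\le Cr\,e^{-p_0(r-5)/2}$, which is small enough for
large $r$. This proves the first statement.

By (\ref{omega}), $H(x)=(1-x^r)^{n+1}\sum_m\Omega(m)x^m$. So the $h^*$-vector of
the $r$th dilate consists of every $r$th coefficient of $H$, and it is
log-concave if $n\ge C$. If $n<C\le r$, we use Higashitani's theorem
\cite{higashitani} that the $r$th dilate of a lattice polytope has a log-concave
$h^*$-vector once $r$ is at least the degree of the polytope's $h^*$-polynomial.
\end{proof}

\end{document}
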